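\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsmath}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{op}[thm]{Problem}
\newenvironment{pf}{\par\noindent{\bf Proof:} }{\hfill$\Box$\par\medskip}
\newcommand{\cP}{{\cal P}}
\newcommand{\cQ}{{\cal Q}}
\newcommand{\sm}{\setminus}

\begin{document}

\title{\bf Directed Steiner tree packing beyond Eulerian digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $D$ be a digraph, $S\subseteq V(D)$ and $r\in S$, and let $\lambda_{S,r}(D)$ be the largest number of arc-disjoint out-trees that are rooted at $r$ and contain $S$. Suppose that $r$ has $\lambda$ arc-disjoint paths to each other vertex of $S$. Sun and Yeo showed that $\lambda_{S,r}(D)\ge\lambda$ if $D$ is Eulerian. We extend this theorem to all digraphs. Put $b=\sum_{v\notin S}\max\{0,d^+(v)-d^-(v)\}$. We prove that $\lambda_{S,r}(D)\ge \ell$ whenever
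$$b\le(\lambda-\ell)\left(\lfloor\lambda/\ell\rfloor+1\right).$$
In particular, $\lambda_{S,r}(D)\ge\lambda-\lceil b/2\rceil$ and $\lambda_{S,r}(D)\ge\lfloor\lambda^2/(\lambda+b)\rfloor$. The first bound is sharp for all $b\le\lambda/2$. The second is asymptotically sharp, up to rounding, as $b/\lambda\to\infty$.

We obtain the trees from a subdigraph that has $b=0$ and connectivity $\ell$ from $r$ to $S$. For the existence of such a subdigraph, the displayed condition is best possible for all $\lambda$ and $\ell$. We also show that, for fixed $1\le b\le\lambda/2$ and $|S|=3$, it is NP-hard to distinguish $\lambda_{S,r}(D)=\lambda$ from $\lambda_{S,r}(D)=\lambda-\lceil b/2\rceil$.
\end{abstract}

\section{Introduction}

Our terminology follows \cite{BG}. Digraphs are finite and loopless, and may have parallel arcs.\footnote{Subdividing arcs changes none of the parameters studied here, so all our examples can be made simple.} Let $D$ be a digraph, let $S\subseteq V(D)$ be a set of at least two {\em terminals}, and let $r\in S$. The vertices outside $S$ are {\em Steiner vertices}. An {\em $(S,r)$-tree} is an out-tree with root $r$ that contains all terminals, and $\lambda_{S,r}(D)$ is the largest number of arc-disjoint $(S,r)$-trees in $D$. We write $\lambda_D(x,y)$ for the largest number of arc-disjoint $(x,y)$-paths, and call $\min\{\lambda_D(r,t)\mid t\in S-r\}$ the {\em $(S,r)$-connectivity} of $D$.

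The $(S,r)$-connectivity is an upper bound on $\lambda_{S,r}(D)$, but in general a poor one. Cheriyan and Salavatipour \cite{CS} showed that deciding whether $\lambda_{S,r}(D)\ge2$ is NP-hard already for three terminals, and that $\lambda_{S,r}(D)$ is NP-hard to approximate within a factor $|A(D)|^{1/3-\epsilon}$. Eulerian digraphs behave quite differently.

\begin{thm}\label{SYthm}\cite{SY}
If $D$ is Eulerian, then $\lambda_{S,r}(D)$ equals the $(S,r)$-connectivity of $D$.
\end{thm}

Sun and Yeo deduced this from the following theorem of Bang-Jensen, Frank and Jackson.

\begin{thm}\label{BFJthm}\cite{BFJ}
Let $r$ be a vertex of a digraph $D$ and let $\ell\ge1$. Suppose that $\lambda_D(r,x)\ge\ell$ for every $x\ne r$ with $d^-(x)<d^+(x)$. Then $D$ has $\ell$ arc-disjoint out-trees rooted at $r$ such that each vertex $x\neq r$ lies in at least $\min\{\ell,\lambda_D(r,x)\}$ of them.
\end{thm}

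Define the {\em excess} of $D$ to be
$$b(D)=\sum_{v\notin S}\max\{0,\,d^+(v)-d^-(v)\}.$$
By Theorem~\ref{BFJthm}, the conclusion of Theorem~\ref{SYthm} holds for all digraphs of excess $0$. It follows that a digraph of $(S,r)$-connectivity $\lambda$ and excess $b$ has $\lambda-b$ arc-disjoint $(S,r)$-trees: add $b$ arcs out of $r$ to remove the excess, and discard the trees that use them. We know of no better earlier bound in terms of $\lambda$ and $b$; see \cite{Sun} for a survey of the area. Fractional packings in networks that are balanced up to a multiplicative factor have been studied in network coding \cite{Yin}.

The bound $\lambda-b$ says nothing once $b\ge\lambda$. Our main result tolerates an excess of order $\lambda^2$, for any number of terminals.

\begin{thm}\label{main}
Let $1\le\ell\le\lambda$ be integers, and let $D$ be a digraph of $(S,r)$-connectivity at least $\lambda$ with
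\begin{equation}\label{cond}
b(D)\le(\lambda-\ell)\left(\lfloor\lambda/\ell\rfloor+1\right).
\end{equation}
Then $D$ has a spanning subdigraph of excess $0$ and $(S,r)$-connectivity at least $\ell$. Consequently $\lambda_{S,r}(D)\ge\ell$.
\end{thm}

\begin{cor}\label{maincor}
If $D$ has $(S,r)$-connectivity at least $\lambda\ge1$ and excess at most $b$, then
$$\lambda_{S,r}(D)\ge\max\left\{\lambda-\left\lceil\frac b2\right\rceil,\ \left\lfloor\frac{\lambda^2}{\lambda+b}\right\rfloor\right\}.$$
\end{cor}

Let $f(\lambda,b)$ be the least value of $\lambda_{S,r}(D)$ under the hypotheses of Corollary~\ref{maincor}.

\begin{thm}\label{sharp}
The following assertions hold.
\begin{description}
\item[(i)] For all $1\le\ell\le\lambda$, the first conclusion of Theorem~\ref{main} can fail if the right side of (\ref{cond}) is increased by one.
\item[(ii)] If $b\le\lambda/2$, then $f(\lambda,b)=\lambda-\lceil b/2\rceil$.
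\item[(iii)] If $q=\lfloor b/\lambda\rfloor\ge1$, then $\lfloor\lambda/(q+2)\rfloor\le f(\lambda,b)\le\lceil\lambda/q\rceil$.
\end{description}
\end{thm}

Thus $f(\lambda,b)=\Theta(1+\lambda^2/(\lambda+b))$ throughout, and $f(\lambda,b)=(1+o(1))\lambda^2/b+O(1)$ as $b/\lambda\to\infty$. We do not determine $f$ exactly in the range $b>\lambda/2$.

Theorem~\ref{SYthm} was used in \cite{SY} to compute $\lambda_{S,r}$ in polynomial time for Eulerian digraphs. We show that one unit of excess makes this problem hard, and that the additive error in Corollary~\ref{maincor} is also a computational barrier.

\begin{thm}\label{hard}
Fix integers $b\ge1$ and $\lambda\ge2b$. For digraphs with $|S|=3$, excess $b$ and $(S,r)$-connectivity $\lambda$, it is NP-hard to distinguish between $\lambda_{S,r}(D)=\lambda$ and $\lambda_{S,r}(D)=\lambda-\lceil b/2\rceil$.
\end{thm}

To prove Theorem~\ref{main} we delete $b$ trails that lead from the vertices with excess to the terminals. When a trail cannot be extended without losing connectivity, we contract the cuts that block it and reroute another trail recursively. Each blocking region has $\ell$ entering arcs and can be made to absorb $\lambda-\ell$ trails, and this count gives (\ref{cond}). The recursion is in the spirit of Gy\H{o}ri's cascades \cite{Gy,HT} and Haxell's alternating trees \cite{Ha}. The uncrossing arguments are of the kind used for splitting off in Eulerian digraphs \cite{BFJ}.

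Section~\ref{sec:cuts} collects facts on cuts, and Section~\ref{sec:reroute} contains the rerouting argument. Theorems~\ref{main}, \ref{hard} and \ref{sharp} are proved in Sections~\ref{sec:main}, \ref{sec:complexity} and \ref{sec:sharp}, respectively.

\paragraph{Additional Terminology and Notation.}
A {\em cut} is a set $X\subseteq V(D)-r$ that contains a terminal. We write $d^-_G(X)$ for the number of arcs of $G$ entering $X$, and $d_G(X,Y)$ for the number of arcs from $X$ to $Y$. By Menger's theorem, the $(S,r)$-connectivity is the least in-degree of a cut. A vertex is {\em balanced} if its in-degree and out-degree are equal. A trail {\em meets} a set if one of its vertices lies in the set, and {\em misses} it otherwise. Adding or deleting a trail refers to its arcs. For a statement $E$, the symbol $[E]$ is $1$ if $E$ holds and $0$ otherwise.

\section{Preliminaries on cuts}\label{sec:cuts}

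For all vertex sets $X,Y$ of a digraph, counting the contribution of each arc gives
\begin{align}
d^-(X)+d^-(Y)&\ge d^-(X\cap Y)+d^-(X\cup Y),\label{sub}\\
d^-(X)+d^-(Y)&=d^-(X\sm Y)+d^-(Y\sm X)+\bar d(X,Y)+\!\!\sum_{v\in X\cap Y}\!\!\big(d^-(v)-d^+(v)\big).\label{pos}
\end{align}
Here $\bar d(X,Y)$ is the number of arcs, in either direction, between $X\cap Y$ and the complement of $X\cup Y$.

\begin{lem}\label{push}
Let $K$ be a cut of a digraph $G$. Let $c$ be a non-negative integer function on $K$ with $d^+(v)\le d^-(v)+c(v)$ for all Steiner vertices $v\in K$. Put $h(X)=d^-(X)+c(X)$, and suppose that $h(X)\ge m$ for all cuts $X\subseteq K$. Let $z$ be a Steiner vertex with $c(z)\ge1$ that lies in some cut $X\subseteq K$ with $h(X)=m$.

Then there is a smallest such cut $C$, and $G$ has an arc $zz'$ with $z'\in C$. The assumed inequalities remain valid if we delete this arc and move one unit of $c$ from $z$ to $z'$.
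\end{lem}
\begin{pf}
Let $X,Y$ be two such cuts. If they share no terminal, then (\ref{pos}) gives
$$2m\ge h(X\sm Y)+h(Y\sm X)+c(X\cap Y)\ge2m+1.$$
So $X\cap Y$ is a cut, and $h(X\cap Y)=m$ by (\ref{sub}). Hence $C$ exists. If $z$ had no out-neighbour in $C$, then $h(C-z)\le h(C)-c(z)<m$. The stated change preserves the degree inequalities. It lowers $h(X)$ only if $z\in X$ and $z'\notin X$, and then only by one. Such a cut $X$ does not contain $C$, so it had $h(X)>m$.
\end{pf}

\section{Rerouting trails}\label{sec:reroute}

In this section $\ell$ and $\sigma$ are fixed positive integers. Let $D$ be a digraph on $V$ in which all Steiner vertices are balanced, and let $w\ne r$ be a special terminal. A {\em drain} is a trail of positive length that starts at $w$ and has no terminal as an internal vertex. It is {\em complete} if it ends at a terminal, and {\em returning} if it ends at $w$. For a family $\cQ$ of arc-disjoint drains, $G(\cQ)$ is obtained from $D$ by deleting their arcs.

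Let $\cP$ be a family of arc-disjoint complete drains, of which $n$ are not returning, and put $\mu=d^-_{G(\cP)}(w)$. We call $(D,\cP)$ a {\em system} if every cut $X$ satisfies the following conditions.
\begin{description}
\item[(S1)] $d^-_{G(\cP)}(X)\ge\ell$ if $w\notin X$, and $d^-_{G(\cP)}(X)\ge\mu$ if $w\in X$.
\item[(S2)] $d^-_D(X)\ge\ell+\sigma$ if $w\notin X$.
\item[(S3)] $d^-_D(X)>\mu$ if $w\in X$, and $d^-_D(X)>\mu+\ell\lfloor n/\sigma\rfloor$ if $X$ contains both $w$ and another terminal.
\end{description}
An {\em improvement} of the system is a family of arc-disjoint complete drains with three properties: it has the same first arcs as $\cP$; its returning drains are exactly those of $\cP$ with one omitted; and it satisfies (S1) with $\mu+1$ in place of $\mu$.

\begin{thm}\label{improve}
Every system has an improvement.
\end{thm}

For the rest of this section, $(D,\cP)$ is a counterexample with $|V|$ minimum. By (S3) for $X=\{w\}$, there is a returning drain $P_0\in\cP$. Let $e=uw$ be its last arc, and note that $u$ is a Steiner vertex.

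\subsection{Configurations}

We consider two kinds of families $\cQ$ of arc-disjoint drains with the same first arcs as $\cP$.
\begin{itemize}
\item $\cQ$ is {\em closed} if all its drains are complete and its returning drains are those of $\cP$.
\item $\cQ$ is {\em open} if one of its drains, the {\em active} drain, consists of $P_0-e$ followed by a possibly trivial trail $P$ from $u$ to a Steiner vertex $x$, called the {\em tip}. All other drains must be complete, and the returning drains must be those of $\cP$ other than $P_0$.
\end{itemize}
In both cases exactly $n$ drains are complete and not returning. Let $y(X)$ be the number of these that end in $X$.

For a cut $X$ with $w\notin X$, put $p(X)=\ell$. For a cut with $w\in X$, put $p(X)=\mu$ in the closed case and $p(X)=\mu+1$ in the open case. A digraph on $V$ {\em covers} $p$ if $d^-(X)\ge p(X)$ for all cuts $X$, and a cut is {\em tight} in it if equality holds. A closed or open family $\cQ$ is a {\em configuration} if $G=G(\cQ)$ covers $p$. Unless stated otherwise, tightness refers to $G$.

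The family $\cP$ is a closed configuration. In every configuration $\{w\}$ is tight. All Steiner vertices are balanced in $G$, except that a tip $x$ has $d^+_G(x)=d^-_G(x)+1$.

\begin{lem}\label{tight}
Let $H$ cover $p$, and let $C$ be tight in $H$. The following hold in $H$.
\begin{description}
\item[(i)] If a tight cut $Y$ shares a terminal with $C$, then $Y\cap C$ and $Y\cup C$ are tight.
\item[(ii)] Suppose that the Steiner vertices of $C$ are balanced, and that $Y\subseteq V$ shares no terminal with $C$. Then $d^-(Y\sm C)\le d^-(Y)$. If moreover $Y$ is a tight cut, then $Y\sm C$ is tight and no arc enters both $Y$ and $C$.
\end{description}
\end{lem}
\begin{pf}
Part (i) follows from (\ref{sub}), as $p(Y)+p(C)=p(Y\cap C)+p(Y\cup C)$. In (ii) we have $d^-(C\sm Y)\ge p(C)=d^-(C)$. Hence (\ref{pos}) gives $d^-(Y)\ge d^-(Y\sm C)+\bar d(Y,C)$, which implies all the claims.
\end{pf}

\begin{lem}\label{finish}
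Let $\cQ$ be an open configuration with tip $x$. Let $\cQ'$ be a family of arc-disjoint drains with the same first arcs, such that $G'=G(\cQ')$ covers $p$. Then neither of the following can occur.
\begin{description}
\item[(i)] All drains of $\cQ'$ are complete, and its returning drains are those of $\cQ$.
\item[(ii)] $\cQ'$ contains the active drain of $\cQ$, its other drains are complete, its returning drains are those of $\cQ$ with one omitted, and $d^-_{G'}(X)\ge\mu+2$ for every cut $X$ with $w\in X$ and $x\notin X$.
\end{description}
\end{lem}
\begin{pf}
In case (i), $\cQ'$ is an improvement. In case (ii), replace the active drain by $P_0$. This adds $P$ to $G'$ and deletes $e$, so cuts avoiding $w$ lose nothing. Let $X$ be a cut containing $w$. If $x\notin X$, then its in-degree remains at least $\mu+1$. If $x\in X$, then either $u\in X$ or $P$ enters $X$, so its in-degree does not decrease. Again we have an improvement.
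\end{pf}

\subsection{Cores and basins}

In this subsection $\cQ$ is an open configuration with tip $x$, and $G=G(\cQ)$. A {\em core} is a minimal tight cut containing neither $w$ nor $x$. By Lemma~\ref{tight}, if $C$ is a tight cut avoiding $x$, then every core is contained in $C$ or disjoint from $C$. In particular, distinct cores are disjoint.

\begin{lem}\label{local}
Let $Z$ be a tight cut avoiding $w$ and $x$, and let $q\in Z$. Let $H$ differ from $G$ only in arcs with both ends in $Z$. Suppose that $d^+_H(v)\le d^-_H(v)$ for all Steiner vertices $v\in Z$, and that
\begin{equation}\label{towards}
d^-_H(X)+[q\in X]\ge\ell+1\quad\mbox{for all cuts }X\subseteq Z.
\end{equation}
Then every cut $X$ satisfies
\begin{align}
d^-_H(X)&\ge d^-_G(X\cup Z)+[q\notin X]&&\mbox{if }X\cap Z\cap S\ne\emptyset,\label{loc1}\\
d^-_H(X)&\ge d^-_G(X\sm Z)+\sum_{v\in X\cap Z}\big(d^-_H(v)-d^+_H(v)\big)&&\mbox{otherwise.}\label{loc2}
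\end{align}
In particular, $H$ covers $p$.
\end{lem}
\begin{pf}
The sets $Z$, $X\cup Z$ and $X\sm Z$ have the same in-degrees in $H$ as in $G$, and $d^-_G(Z)=\ell$. Apply (\ref{sub}), respectively (\ref{pos}), to $X$ and $Z$ in $H$, and use (\ref{towards}) for $X\cap Z$, respectively $Z\sm X$.
\end{pf}

Suppose that a drain $Q$ has an arc leaving a core $K$. Let $z$ be the tail of this arc, which is a Steiner vertex, and let $R$ be the final part of $Q$ beginning with this arc. Apply Lemma~\ref{push} repeatedly with $m=\ell+1$, starting with a single unit of $c$ at $z$, until this unit reaches a terminal $t$. The hypotheses hold initially because $K$ is a core, and $h(K)=\ell+1$ throughout. We obtain a trail $T$ from $z$ to $t$ in $G[K]$ such that Lemma~\ref{local} applies to $H=G-T$, $Z=K$ and $q=t$. The sum in (\ref{loc2}) is then $[z\in X]$.

To {\em divert} $Q$ into $K$ is to replace $R$ by $T$. The resulting digraph $G'=G-T+R$ covers $p$.

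\begin{lem}\label{return}
The active drain misses every core. If a returning drain meets a core $K$, then $K$ lies in a tight cut that contains $w$ and avoids $x$.
\end{lem}
\begin{pf}
A drain of either kind ends outside every core, so it can be diverted into any core it meets. Diverting the active drain contradicts Lemma~\ref{finish}(i).

Now divert a returning drain into $K$, and suppose that there is no tight cut as claimed. Let $X$ be a cut with $w\in X$ and $x\notin X$. If $X$ shares a terminal with $K$, then $X\cup K$ is not tight, so $d^-_{G'}(X)\ge\mu+2$ by (\ref{loc1}). Otherwise the same inequality follows from (\ref{loc2}), because either $z\in X$ or $R$ enters $X$. This contradicts Lemma~\ref{finish}(ii).
\end{pf}

A {\em basin} is a tight cut $Z$ avoiding $w$ and $x$ with the following two properties.
\begin{itemize}
\item No drain has an arc leaving $Z$.
\item For each $q\in Z$, the parts of the drains inside $Z$ can be replaced by other trails inside $Z$, so that these drains remain complete and arc-disjoint, and the new family $\cQ'$ satisfies (\ref{towards}) with $H=G(\cQ')$.
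\end{itemize}
We call this replacement {\em turning $Z$ towards $q$}. By Lemma~\ref{local}, it gives an open configuration with the same active drain, in which every tight cut inside $Z$ contains $q$. By (S2), at least $\sigma$ arcs of drains enter a basin $Z$. Since none leaves it,
\begin{equation}\label{ends}
y(Z)\ge\sigma.
\end{equation}
Call a core {\em settled} if it lies in a basin or is met by a returning drain.

\begin{lem}\label{settle}
There is an open configuration with the same active drain as $\cQ$ in which all cores are settled.
\end{lem}
\begin{pf}
Among the open configurations with this active drain, choose one with as few cores as possible and, subject to this, with as many settled cores as possible. Suppose that a core $K$ is not settled. By Lemma~\ref{return}, every drain meeting $K$ is complete and not returning. So any diversion into $K$ gives an open configuration with the same active drain. We first describe its effect, using the notation above.

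Let $X$ be a core after the diversion. Then $X$ is tight in $G-T$, and $R$ does not enter $X$. If $X$ shares a terminal with $K$, then $t\in X$ by (\ref{loc1}). Otherwise (\ref{loc2}) shows that $z\notin X$ and that $X\sm K$ is tight in $G$. In this case $R$ misses $X$, and $X\sm K$ contains an old core, which is still tight and hence equals $X$.

At most one new core contains $t$, and the number of cores cannot decrease. Therefore all old cores other than $K$ remain cores and are missed by $R$, and there is exactly one further core. It contains $t$, and we call it the {\em successor} of $K$.

The other settled cores stay settled. This is clear for those met by a returning drain. So let $Z$ be a basin before the diversion. It is disjoint from $K$, as $K$ is not settled. Suppose that $R$ meets $Z$, for the first time at $q$, and turn $Z$ towards $q$ before diverting. This preserves the cores outside $Z$ and leaves exactly one core inside $Z$, which contains $q$. The number of cores is thus still minimum. But the released part of the diverted drain now meets a core other than $K$, namely at $q$, contrary to the previous paragraph. Hence $R$ misses $Z$, and $Z$ remains a basin.

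It follows that the new configuration is again extremal and that the successor is not settled. We may therefore continue, always diverting into the latest successor. A {\em state} of this process is a configuration together with this distinguished core. There are finitely many states. So there is a non-empty set ${\cal C}$ of reachable states that is closed under all such diversions and whose members can all be reached from one another. Let $Z$ be the union of their distinguished cores. We show that $Z$ is a basin in these states, which is a contradiction.

A diversion within ${\cal C}$ deletes from $G$ only arcs with both ends in $Z$. Since every state can be revisited, it also adds only such arcs. An arc of a drain that leaves $Z$ would thus belong to a drain in every state of ${\cal C}$. In some state its tail lies in the distinguished core, and diverting there would add it to $G$. So no drain leaves $Z$, and the states of ${\cal C}$ differ only in the parts of the drains inside $Z$.

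Take a sequence of diversions that starts at any given state and visits all of ${\cal C}$, and let $K_0,\dots,K_j$ be its distinguished cores. Consecutive ones share a terminal. By (\ref{loc1}) and backward induction, $K_i\cup\dots\cup K_j$ is tight in the $i$th state. Hence $Z$ is tight.

Finally, let $q\in Z$, and take a state whose distinguished core contains $q$. The other cores are the same in all states, so they are disjoint from $Z$. In this state every tight cut inside $Z$ therefore contains the distinguished core. This is (\ref{towards}).
\end{pf}

\subsection{Contraction}

Let $\cQ$ be any configuration and $G=G(\cQ)$. For a cut $U$, let $m(U)$ be the least value of $d^-_G(Y)$ over the cuts $Y\supseteq U$. Call $U$ {\em contractible} if $w\in U$, $|U|\ge2$, and one of the following holds.
\begin{itemize}
\item $\cQ$ is closed and $m(U)=\mu$.
\item $\cQ$ is open, its tip $x$ lies in $U$, the set $U-x$ is a union of tight cuts and contains all out-neighbours of $x$ in $G$, and $m(U)\le\mu+\ell\lfloor y(U)/\sigma\rfloor$.
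\end{itemize}

Let $U$ be contractible, and let $W\supseteq U$ be a minimal cut with $d^-_G(W)=m(U)$. Contract $W$ to a special terminal $w^*$ and delete loops, obtaining $D^*$. An {\em excursion} is a part of a drain that begins with an arc leaving $W$ and continues until it returns to $W$ or the drain ends. The excursions form a family $\cP^*$ of arc-disjoint complete drains of $D^*$, with parameters
$$\mu^*=d^-_G(W)\le\mu+\ell\lfloor y(W)/\sigma\rfloor,\qquad n^*=n-y(W).$$

We check that $(D^*,\cP^*)$ is a system. Condition (S1) follows from the choice of $W$ and the fact that $G$ covers $p$, and (S2) is inherited. For (S3), let $X\supseteq W$ be a cut. If $X$ contains a terminal other than $w$, then $d^-_D(X)>\mu+\ell\lfloor n/\sigma\rfloor\ge\mu^*+\ell\lfloor n^*/\sigma\rfloor$. Otherwise $y(W)=0$ and $d^-_D(X)>\mu\ge\mu^*$.

By the minimality of $|V|$, this system has an improvement. The improvement replaces one returning excursion $E$ by a non-returning one $E'$, and each non-returning excursion by a possibly different non-returning one, always keeping the first arc. Make the latter replacements in the drains of $\cQ$. Let $Q$ be the drain containing $E$, let $a$ be the last arc of $E$, and let $v\in W$ be its head. Let $R$ be the possibly trivial part of $Q$ after $a$, starting at $v$. Replace the final part $ER$ of $Q$ by $E'$.

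This gives a family $\cQ'$ of arc-disjoint drains with the same first arcs. Apart from $Q$, the drains ending in $W$ are unchanged, and the others still end at terminals outside $W$. Put
$$G'=G(\cQ'),\qquad G_0=G'-a-R.$$
Then $G_0$ agrees with $G$ on all arcs with an end in $W$, and contracting $W$ in $G_0+a$ gives the digraph of the improvement. We call the passage from $\cQ$ to $\cQ'$ a {\em step at $U$}.

\begin{lem}\label{step}
A step at $U$ has the following properties.
\begin{description}
\item[(i)] $G_0$ covers $p$. If a cut $X$ shares a terminal with $W$, then
\begin{equation}\label{gain}
d^-_{G'}(X)\ge d^-_G(X\cap W)+[R\mbox{ meets }X].
\end{equation}
\item[(ii)] $Q$ is complete and not returning, and $\cQ'$ is a configuration of the same kind as $\cQ$, with the same active drain if it is open.
\item[(iii)] The value of $m(U)$ increases.
\end{description}
\end{lem}
\begin{pf}
{\bf Part (i).} Let $X$ share a terminal with $W$. In $G_0+a$ we have $d^-(X\cup W)\ge\mu^*+1=d^-(W)$, so (\ref{sub}) gives
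$$d^-_{G_0+a}(X)\ge d^-_{G_0+a}(X\cap W)=d^-_G(X\cap W)+[v\in X].$$
Thus $d^-_{G_0}(X)\ge d^-_G(X\cap W)\ge p(X)$. If $R$ meets $X$ and $v\notin X$, then $R$ enters $X$. This proves (\ref{gain}).

Now suppose that $Z=X\cap W$ contains no terminal, and put $\overline W=V\sm W$. We have $d^-_{G_0}(X\sm W)\ge\ell$ by the definition of an improvement, and
\begin{align*}
d^-_{G_0}(X)-d^-_{G_0}(X\sm W)&\ge d_G(W\sm Z,Z)-d_G(Z,\overline W)\\
&=d^-_G(Z\cup\overline W)-d^-_G(\overline W).
\end{align*}
It suffices to show that the last expression is non-negative. In the closed case $W$ is tight, and this is Lemma~\ref{tight}(ii).

In the open case, remove from $Z\cup\overline W$, one at a time, the tight cuts whose union is $U-x$. By Lemma~\ref{tight}(ii), the in-degree does not increase. Nor does it increase when we then remove $x$, which has no out-neighbour in the remaining set. We are left with $Z'\cup\overline W$, where $Z'=Z\sm U$. All vertices of $Z'$ are balanced and $W\sm Z'\supseteq U$, so
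$$d^-_G(Z'\cup\overline W)-d^-_G(\overline W)=d^-_G(W\sm Z')-d^-_G(W)\ge0.$$

{\bf Part (ii).} By (i), $G'$ covers $p$. By Lemma~\ref{finish}(i), $Q$ is not active. If $Q$ is returning, then $R$ ends at $w$, and (\ref{gain}) gives $d^-_{G'}(X)\ge p(X)+1$ for all cuts containing $w$. In the closed case $\cQ'$ is then an improvement, and in the open case we contradict Lemma~\ref{finish}(ii). The claim follows.

{\bf Part (iii).} Let $X\supseteq U$ be a cut. By the minimality of $W$, either $d^-_G(X\cap W)>m(U)$, or $X\supseteq W$ and hence $v\in X$. Now apply (\ref{gain}).
\end{pf}

\subsection{Proof of Theorem~\ref{improve}}

There is a closed configuration with $m(\{w,u\})\ge\mu+1$: if $\cP$ is not one, make a step at $\{w,u\}$. Removing $e$ from $P_0$ in this configuration gives an open configuration with tip $u$.

Among all open configurations, choose one whose active drain is longest, and let $x$ be its tip. We keep this active drain from now on. Every open configuration with this active drain has the following property.
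\begin{equation}\label{blocked}
\mbox{Each arc of $G$ with tail $x$ enters a tight cut.}
\end{equation}
Indeed, an arc that enters no tight cut can be appended to the active drain, and its head is not $w$. This gives either a longer active drain or a contradiction to Lemma~\ref{finish}(i).

By Lemma~\ref{settle}, we may assume that all cores are settled. For each arc $g$ of $G$ with tail $x$, Lemma~\ref{tight} shows that there is a smallest tight cut $X_g$ entered by $g$. If $w\notin X_g$, choose a core $K_g\subseteq X_g$. If moreover no returning drain meets $K_g$, choose a basin $Z_g\supseteq K_g$. In all other cases put $Z_g=\emptyset$. Each set $X_g\cup Z_g$ is tight and avoids $x$. Put
$$U=\{w,x\}\cup\bigcup_g(X_g\cup Z_g).$$

We claim that $U$ is contractible. Among the maximal tight cuts avoiding $x$, let $M_0,\dots,M_j$ be those that contain $w$ or some $X_g\cup Z_g$, where $w\in M_0$. No two of them share a terminal. For $i\ge1$, Lemma~\ref{return} shows that no returning drain meets a core in $M_i$, so $M_i$ contains one of the basins $Z_g$. Hence $y(U)\ge j\sigma$ by (\ref{ends}). All arcs of $G$ with tail $x$ enter $M=M_0\cup\dots\cup M_j$, so
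$$m(U)\le d^-_G(M+x)\le d^-_G(M)-d^+_G(x)+d^-_G(x)\le(\mu+1+j\ell)-1.$$
This proves the claim.

Make a step at $U$. If $R$ misses $U$, then $G'$ agrees with $G$ on all arcs with an end in $U$, and the drains ending in $U$ are unchanged. So the sets $X_g$, $K_g$ and $Z_g$ keep their defining properties, $U$ is again contractible, and we repeat. Since $m(U)$ increases each time, we reach a step in which $R$ meets $U$. Let $q$ be the first vertex of $R$ in $U$. As $Q$ is not returning, $q\ne w$.

\medskip
\noindent{\bf Case 1:} $q=x$. As $Q$ is complete, $R$ has an arc $g$ with tail $x$. The subdigraph $G_0$ of $G'-g$ covers $p$, so $g$ enters no tight cut of $G'$. This contradicts (\ref{blocked}).

\medskip
\noindent{\bf Case 2:} $q\in X_g$ for some $g$. By (\ref{blocked}), $g$ enters a cut $X$ that is tight in $G'$. Both $X$ and $X_g$ are tight in $G_0$, and the Steiner vertices of $X_g$ are balanced in $G_0$. Since $g$ enters both cuts, Lemma~\ref{tight} shows that $X\cap X_g$ is a tight cut of $G_0$, and hence of $G$. It is entered by $g$, so $X_g\subseteq X$. Thus $R$ meets $X$, and (\ref{gain}) shows that $X$ is not tight in $G'$, a contradiction.

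\medskip
\noindent{\bf Case 3:} $q\in Z_g$ for some $g$. Turn $Z_g$ towards $q$ before making this step. For each old tight cut $C\subseteq U-x$, Lemma~\ref{tight} shows that $C\cup Z_g$ or $C\sm Z_g$ was tight. That set stays tight, and so does $Z_g$. Hence $U-x$ is still a union of tight cuts, and $U$ is still contractible. We can use the same set $W$ and the same improvement of the contracted system, since only arcs inside $Z_g\subseteq U$ have changed. The trail $R$ is then unchanged up to $q$.

Let $X'_g\subseteq X_g\cup Z_g$ be the smallest tight cut entered by $g$ after the turn. Suppose that it shares no terminal with $Z_g$. By Lemma~\ref{tight}(ii), $X'_g\sm Z_g$ is tight and is entered by $g$. It was also tight before the turn, so it contains $X_g$. This is impossible, as $K_g\subseteq X_g\cap Z_g$. Therefore $X'_g\cap Z_g$ is a tight cut, and so it contains $q$. The argument of Case~2, applied to $X'_g$, now gives a contradiction.

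\medskip
All cases are impossible, and Theorem~\ref{improve} is proved.\hfill$\Box$

\section{Proof of Theorem~\ref{main}}\label{sec:main}

Let $b=b(D)$. The second conclusion follows from the first by Theorem~\ref{BFJthm}, and the first is trivial if $b=0$. So assume that $b\ge1$. Then $\sigma=\lambda-\ell$ is positive.

Add arcs from Steiner vertices to $r$ until $d^+(v)\ge d^-(v)$ for every Steiner vertex $v$, using as few arcs as possible. Call the result $D'$. List the Steiner vertices as $v_1,\dots,v_b$, where $v$ occurs $d^+_{D'}(v)-d^-_{D'}(v)$ times. For $0\le i\le b$, obtain $D_i$ from $D'$ by adding a new terminal $w$, the arcs $wv_j$ for $j\le i$, and the arcs $rv_j$ for $j>i$. All Steiner vertices of $D_i$ are balanced.

We show by induction that $D_i$ has $i$ arc-disjoint complete drains whose deletion leaves in-degree at least $\ell$ on every cut avoiding $w$. This is clear for $i=0$.

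Suppose that it holds for some $i<b$. Subdivide the added arc $rv_{i+1}$ by a Steiner vertex $u$, add the arcs $wu$ and $uw$, and add the returning drain $wuw$. We check that this gives a system with $\mu=0$ and $n=i$. Condition (S1) holds by induction, and (S2) holds because $D$ has $(S,r)$-connectivity at least $\ell+\sigma$. Every cut containing $w$ is entered by the path $ruw$. If it contains another terminal, it is also entered by $\lambda$ arcs of $D$. By (\ref{cond}) we have $n<\sigma(\lfloor\lambda/\ell\rfloor+1)$, so $\ell\lfloor n/\sigma\rfloor\le\lambda$. Thus (S3) holds.

By Theorem~\ref{improve} there is an improvement, and it has no returning drain. Its drain with first arc $wu$ therefore continues with $uv_{i+1}$, and no other drain meets $u$. Replacing these two arcs by $wv_{i+1}$ and deleting $u$ gives the required drains in $D_{i+1}$.

For $i=b$, deleting the drains and $w$ leaves a subdigraph of $D'$ of $(S,r)$-connectivity at least $\ell$ in which all Steiner vertices are balanced. Deleting the added arcs into $r$ preserves the connectivity and leaves a spanning subdigraph of $D$ of excess $0$.\hfill$\Box$

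\medskip
\noindent{\bf Proof of Corollary~\ref{maincor}:} If $\ell=\lambda-\lceil b/2\rceil\ge1$, then (\ref{cond}) holds because $\lfloor\lambda/\ell\rfloor+1\ge2$. If $\ell=\lfloor\lambda^2/(\lambda+b)\rfloor\ge1$, then $b\le(\lambda-\ell)\lambda/\ell$, and (\ref{cond}) holds again.\hfill$\Box$

\section{Complexity for digraphs of small excess}\label{sec:complexity}

The proof of Theorem~\ref{improve} does not give a polynomial algorithm. In the range corresponding to the bound $\lambda-\lceil b/2\rceil$, however, no rerouting is needed.

\begin{pro}\label{algo}
If $b(D)\le2(\lambda-\ell)$, then the subdigraph in Theorem~\ref{main} can be found in polynomial time.
\end{pro}
\begin{pf}
Let $b=b(D)$. We maintain a subdigraph $G$ of $(S,r)$-connectivity at least $\ell$, and a function $c$ of total weight at most $b$, that satisfy the inequalities of Lemma~\ref{push} with $K=V(D)-r$ and $m=\lambda$. Initially $G=D$, and $c(v)$ is the contribution of $v$ to the excess.

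While some Steiner vertex $z$ has $d^+(z)>d^-(z)$, we delete an arc $zz'$ and move one unit of $c$ from $z$ to $z'$, discarding it if $z'=r$. Each candidate arc can be tested by maximum flow computations. So it suffices to show that some arc preserves the conditions.

Any two cuts $X,X'$ of in-degree $\ell$ that avoid $z$ share a terminal. Otherwise (\ref{pos}) would give $2\ell\ge2\lambda-c(X\cup X')\ge2\lambda-b+1$. By (\ref{sub}), the union $Y$ of all these cuts is therefore empty or has in-degree $\ell$. Deleting an arc $zz'$ with $z'\notin Y$ preserves the connectivity bound. Such an arc exists: this is clear if $Y=\emptyset$, and otherwise it follows from $d^-(Y+z)\ge\ell$. If no cut $X\ni z$ has $h(X)=\lambda$, any such arc will do.

Otherwise take $C$ and $zz'$ from Lemma~\ref{push}. It remains to show that $C\cap Y=\emptyset$, and we may assume that $Y\neq\emptyset$. If $C\cap Y$ contained a terminal, then (\ref{sub}) would give $d^-(C\cap Y)\le d^-(C)$, and so $h(C\cap Y)\le h(C)-c(z)<\lambda$. Hence it contains no terminal, and (\ref{pos}) gives $h(C\sm Y)\le h(C)$. The minimality of $C$ yields $C\cap Y=\emptyset$.
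\end{pf}

We now prove Theorem~\ref{hard}. As in \cite{CS,SY}, we reduce from a linkage problem. Our gadget is a variant of the butterfly network of \cite{ACLY}.

\begin{thm}\cite{FHW}
Given a digraph $H$ and distinct vertices $x_1,x_2,y_1,y_2$, it is NP-complete to decide whether $H$ has an $(x_1,y_1)$-path and an $(x_2,y_2)$-path that are arc-disjoint.
\end{thm}

\noindent{\bf Proof of Theorem~\ref{hard}:}
We may assume that $H$ has an $(x_2,y_2)$-path, and that it has two arc-disjoint paths from $\{x_1,x_2\}$ to $\{y_1,y_2\}$ with distinct initial vertices and distinct final vertices. Both conditions can be tested in polynomial time. If one fails, then $H$ is a negative instance, and we replace it by the negative instance $H_0$ with arcs $x_1y_2$, $x_2y_1$ and $x_2y_2$.

Let $S=\{r,t_1,t_2\}$. A {\em gadget} consists of a copy of $H$, a new Steiner vertex $v$, the arcs
$$rt_1,\quad t_1x_1,\quad rx_2,\quad y_1t_2,\quad y_2v,\quad vt_1,\quad vt_2,$$
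and enough arcs from $t_2$ to the copy of $H$ that each vertex of the copy has in-degree at least its out-degree. Let $D$ consist of $b$ gadgets that share only the vertices of $S$, together with $\lambda-2b$ copies of the path $rt_1t_2$.

Only the copies of $v$ contribute to the excess, so $b(D)=b$. By our assumptions, each gadget contains two arc-disjoint $(r,t_i)$-paths for each $i\in\{1,2\}$. Since $d^-(t_i)=\lambda$, the $(S,r)$-connectivity is $\lambda$.

If $H$ is a positive instance, then each gadget contains two arc-disjoint $(S,r)$-trees. One is the path $rt_1x_1\cdots y_1t_2$. The other is the path $rx_2\cdots y_2v$ together with $vt_1$ and $vt_2$. Hence $\lambda_{S,r}(D)=\lambda$.

Now let $H$ be a negative instance, and take $L$ arc-disjoint $(S,r)$-trees. Suppose that they use all three arcs $vt_1$, $vt_2$ and $y_1t_2$ of some gadget. As $d^-(v)=1$, the first two arcs lie in the same tree. The path from $r$ to $v$ in this tree avoids $t_1$ and $t_2$, so it starts with $rx_2$ and contains an $(x_2,y_2)$-path of the copy of $H$. The arc $y_1t_2$ lies in another tree, whose path from $r$ to $y_1$ avoids $t_2$ and the arc $rx_2$. That path last enters the copy of $H$ by $t_1x_1$, so it contains an $(x_1,y_1)$-path of the copy. The two paths are arc-disjoint, a contradiction.

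So at least $b$ of the $2\lambda$ arcs with head $t_1$ or $t_2$ are unused, and $2L\le2\lambda-b$. Together with Corollary~\ref{maincor}, this gives $\lambda_{S,r}(D)=\lambda-\lceil b/2\rceil$.\hfill$\Box$

\medskip
Take $b=1$ and $\lambda=\ell$, and add further terminals, each receiving $\ell$ parallel arcs from $r$. We see that deciding whether $\lambda_{S,r}(D)\ge\ell$ is NP-complete on digraphs of excess one, for all fixed $|S|\ge3$ and $\ell\ge2$. For excess zero it is polynomial by Theorem~\ref{BFJthm}.

\section{Sharpness of the bounds}\label{sec:sharp}

\noindent{\bf Proof of Theorem~\ref{sharp}: Part (i).}
Put $q=\lfloor\lambda/\ell\rfloor+1$. Take terminals $r,t_1,\dots,t_q$ and one Steiner vertex $v$, with $q\ell-1$ arcs from $r$ to $v$ and $\lambda$ arcs from $v$ to each $t_i$. As $q\ell-1\ge\lambda$, the $(S,r)$-connectivity is $\lambda$. The excess is $q(\lambda-\ell)+1$. In a subdigraph of excess $0$, at most $q\ell-1$ arcs leave $v$, so some $t_i$ has in-degree less than $\ell$.

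\medskip
\noindent{\bf Part (ii).}
The case $b=0$ is clear. For $b\ge1$, use Corollary~\ref{maincor} and the digraph built from $H_0$ in the proof of Theorem~\ref{hard}.

\medskip
\noindent{\bf Part (iii).}
The lower bound follows from Corollary~\ref{maincor}, as $\lambda+b<(q+2)\lambda$.

For the upper bound, draw a circle of radius $1/2$ around each point of the $q\lambda\times q\lambda$ integer grid, and orient it clockwise. The Steiner vertices are the top, bottom, left and right points of the circles, and the quarter circles are arcs. Where two circles touch, the four arcs alternate between entering and leaving. Add an arc from $r$ to the top point of each of the first $\lambda$ circles in the top row. Divide the bottom row into $q$ blocks of $\lambda$ consecutive circles, and add an arc from the bottom point of each circle in the $i$th block to a terminal $t_i$. The resulting digraph $D$ has excess $q\lambda\le b$. It is plane, with all terminals on the outer face.

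In the grid graph, any set of fewer than $\lambda$ vertices misses a row, one of the first $\lambda$ columns, and a column of the $i$th block. By Menger's theorem, there are $\lambda$ vertex-disjoint grid paths from the circles joined to $r$ to the circles joined to $t_i$. The circles of each such path form a strong digraph. Hence $\lambda_D(r,t_i)=\lambda$.

Take $L$ arc-disjoint $(S,r)$-trees, all of whose leaves are terminals. Deleting the terminals from them leaves $c\le\lambda$ subtrees in total, since each subtree is entered by its own arc from $r$. If two subtrees share a vertex, then each of the two trees uses exactly one entering and one leaving arc there. These two arcs are consecutive around the vertex, so the trees can be pulled apart there without a crossing.

Do this at all shared vertices, contract each subtree to a vertex, and add a new vertex in the outer face adjacent to all $q+1$ terminals. We obtain a simple bipartite planar graph with $c+q+2$ vertices and $c+qL+q+1$ edges. Euler's formula gives
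$$c+qL+q+1\le2(c+q+2)-4.$$
Thus $qL\le\lambda+q-1$, that is, $L\le\lceil\lambda/q\rceil$.\hfill$\Box$

\section{Discussions}

We have determined exactly how much $(S,r)$-connectivity can be guaranteed in a subdigraph of excess zero. For tree packings this gives the exact answer when $b\le\lambda/2$, and the asymptotic answer when $b/\lambda$ is large. In between, our bounds on $f$ differ by a constant factor. Trees may branch at the Steiner vertices that carry the excess, and our proof makes no use of this, so the lower bound may not be the truth there.

\begin{op}
Determine $\lim_{\lambda\to\infty}f(\lambda,\lfloor\gamma\lambda\rfloor)/\lambda$, if it exists, for each fixed $\gamma>1/2$.
\end{op}

A polynomial algorithm for the Gy\H{o}ri--Lov\'asz theorem was announced only recently \cite{HJKM}. In view of the resemblance between the proofs, it is natural to ask whether Proposition~\ref{algo} extends to the whole range.

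\begin{op}
Can the subdigraph in Theorem~\ref{main} always be found in polynomial time?
\end{op}

\begin{thebibliography}{99}

\bibitem{ACLY} R. Ahlswede, N. Cai, S.-Y. R. Li and R. W. Yeung, Network information flow, IEEE Trans. Inform. Theory 46, 2000, 1204--1216.

\bibitem{BFJ} J. Bang-Jensen, A. Frank and B. Jackson, Preserving and increasing local edge-connectivity in mixed graphs, SIAM J. Discrete Math. 8, 1995, 155--178.

\bibitem{BG} J. Bang-Jensen and G. Gutin, Digraphs: Theory, Algorithms and Applications, 2nd Edition, Springer, London, 2009.

\bibitem{CS} J. Cheriyan and M. R. Salavatipour, Hardness and approximation results for packing Steiner trees, Algorithmica 45, 2006, 21--43.

\bibitem{FHW} S. Fortune, J. Hopcroft and J. Wyllie, The directed subgraph homeomorphism problem, Theoret. Comput. Sci. 10, 1980, 111--121.

\bibitem{Gy} E. Gy\H{o}ri, On division of graphs to connected subgraphs, in: Combinatorics (Keszthely, 1976), North-Holland, 1978, 485--494.

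\bibitem{HJKM} M. T. Hajiaghayi, M. JafariRaviz, A. Kaviani and S. Mohammadkhani, Breaking the exponential barrier: the first polynomial-time algorithm for the Gy\H{o}ri--Lov\'asz theorem, arXiv:2608.30945.

\bibitem{Ha} P. E. Haxell, A condition for matchability in hypergraphs, Graphs Combin. 11, 1995, 245--248.

\bibitem{HT} A. Hoyer and R. Thomas, The Gy\H{o}ri--Lov\'asz theorem, arXiv:1605.01474.

\bibitem{Sun} Y. Sun, Steiner type packing problems in digraphs: a survey, arXiv:2206.12092.

\bibitem{SY} Y. Sun and A. Yeo, Directed Steiner tree packing and directed tree connectivity, arXiv:2005.00849.

\bibitem{Yin} X. Yin, X. Wang, J. Zhao, X. Xue and Z. Li, On benefits of network coding in bidirected networks and hyper-networks, Proc. IEEE INFOCOM, 2012.

\end{thebibliography}

\end{document}
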